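\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\DD}{\mathscr D}
\newcommand{\B}{\mathcal B}
\newcommand{\ee}{\mathbf e}
\newcommand{\wh}{\widehat}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The exact rate of Fourier decay of Mandelbrot cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
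The Fourier dimension $D$ of a Mandelbrot canonical cascade measure $\mu$ describes the decay of $\wh\mu(\xi)$ up to a factor $\xi^{o(1)}$. We determine this factor. In the squared sub-critical and squared critical regimes, the largest values of $\xi^D|\wh\mu(\xi)|^2$ are almost surely asymptotic to $\log\xi$ and $\sqrt{\log\xi}$ respectively, multiplied by an explicit log-periodic function and an explicit martingale limit. In the squared super-critical regime, $\xi^D|\wh\mu(\xi)|^2$ tends to zero, and an integral test gives its exact upper envelope. Hence the Fourier dimension is attained in this last regime and in no other. The results hold whenever the weight has a moment of order larger than two, and also for many heavier tails. No non-lattice condition is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Fix an integer $b\ge2$ and a non-constant random weight $W\ge0$ with
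\[
\E W=1,\qquad \E[W\log W]<\log b .
\]
Attach independent copies $W(u)$ of $W$ to the non-empty words $u$ over $\{0,\dots,b-1\}$. Let $\mu$ be the associated Mandelbrot canonical cascade measure on $[0,1]$ (see \S\ref{s:cascade}). By Kahane and Peyri\`ere \cite{KP}, $\PP(\mu\ne0)>0$. Put $\wh\mu(\xi)=\int e^{-2\pi i\xi x}\,d\mu(x)$.

\medskip\noindent\textbf{The rate of decay.}
Mandelbrot \cite{Ma} and Kahane \cite{Ka} asked how fast $\wh\mu$ decays. The polynomial order is now known. Chen, Han, Qiu and Wang \cite[Theorem 1.1]{CHQW} and, independently, Chen, Li and Suomala \cite{CLS} computed the Fourier dimension
\[
\dim_F\mu=\sup\{s\in[0,1]:|\wh\mu(\xi)|^2=O(|\xi|^{-s})\}.
\]
Their moment assumptions were removed by Cai, Cheng, Fang, Li, Qu and Xiao \cite{CCFLQX} for $b=2$, and the $b$-adic extension is recorded in \cite{Fang}. A dimension formula leaves a factor $\xi^{o(1)}$ undetermined. In particular it does not say whether the supremum above is attained. Our purpose is to find the true size of $\wh\mu$.

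Define
\[
\varphi(t)=\log\big(b^{1-t}\,\E W^t\big),\qquad g(t)=t\varphi'(t)-\varphi(t).
\]
The function $g$ is non-decreasing and $g(1)<0$. We work under the following hypothesis.

\medskip\noindent\textbf{Assumption (H).} There is $\theta\in(1,2]$ such that $\E W^{\theta+\varepsilon}<\infty$ for some $\varepsilon>0$ and one of the following holds:
\begin{itemize}
\item $\theta=2$ and $g(2)<0$ (\emph{squared sub-critical regime});
\item $\theta=2$ and $g(2)=0$ (\emph{squared critical regime});
\item $\theta<2$ and $g(\theta)=0$ (\emph{squared super-critical regime}).
\end{itemize}

These are the three regimes of \cite{CHQW}, where $1/\theta$ is called $\beta$ in the last case. Assumption (H) holds as soon as $\E W^{2+\varepsilon}<\infty$ for some $\varepsilon>0$. It also holds whenever the set $\{t>1:\E W^t<\infty\}$ is non-empty and open, for instance for every Pareto tail of index larger than one (Lemma \ref{l:H}). Set
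\[
D=-\frac{2\varphi(\theta)}{\theta\log b}\in(0,1),\qquad \sigma^2=\theta^2\varphi''(\theta).
\]
The number $D$ is the exponent $D_F$ of \cite{CHQW}. Writing $u|_i$ for the prefix of $u$ of length $i$, let
\begin{equation}\label{e:Y}
Y_u=\prod_{i=1}^{|u|}\frac{W(u|_i)^\theta}{b\,\E W^\theta},\qquad M_n=\sum_{|u|=n}Y_u,\qquad \DD_n=\sum_{|u|=n}Y_u\log\frac1{Y_u}.
\end{equation}
If $g(\theta)<0$, then $M_n\to M_\infty$. If $g(\theta)=0$, then $\DD_n\to\DD_\infty$. In both cases the limit is almost surely finite, and positive on $\{\mu\neq0\}$. When $\theta=2$, we also need the Weierstrass-type function
\[
\Phi(\xi)=\frac{\Var W}{\pi^2\,\E W^2}\sum_{k\in\Z}\frac{\sin^2(\pi b^k\xi)}{(b^k\xi)^{2-D}},\qquad \xi>0 .
\]
It is continuous and positive, and $\Phi(b\xi)=\Phi(\xi)$.

\begin{theorem}[Exact asymptotics]\label{t:one}
Assume {\rm(H)} with $\theta=2$, and let
\[
(\gamma,\Lambda)=\begin{cases}(1,\;M_\infty)&\text{in the squared sub-critical regime},\\[1mm]
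\Big(\dfrac12,\;\sqrt{\dfrac{2\log b}{\pi\sigma^2}}\;\DD_\infty\Big)&\text{in the squared critical regime}.\end{cases}
\]
Almost surely on $\{\mu\ne0\}$, for every $c>1$,
\begin{equation}\label{e:main}
\lim_{x\to\infty}\ \sup_{x\le\xi\le cx}\ \frac{\xi^D\,|\wh\mu(\xi)|^2}{\Phi(\xi)\,(\log\xi)^\gamma}=\Lambda .
\end{equation}
In particular,
\begin{equation}\label{e:limsup}
\limsup_{\xi\to\infty}\frac{\xi^D\,|\wh\mu(\xi)|^2}{(\log\xi)^\gamma}=\Lambda\cdot\max_{[1,b]}\Phi\ \in(0,\infty).
\end{equation}
Both statements remain true if $\xi$ is restricted to the integers.
\end{theorem}

\begin{theorem}[Integral test]\label{t:two}
Assume {\rm(H)} with $\theta<2$, and let $h:(0,\infty)\to(0,\infty)$ be non-decreasing. Almost surely on $\{\mu\ne0\}$,
\[
\limsup_{\xi\to\infty}\ \xi^{D/2}|\wh\mu(\xi)|\left(\frac{\sqrt{\log\xi}}{h(\log\xi)}\right)^{1/\theta}
=\begin{cases}0&\text{if }\displaystyle\int_1^\infty\frac{dt}{t\,h(t)}<\infty,\\[3mm]
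\infty&\text{if }\displaystyle\int_1^\infty\frac{dt}{t\,h(t)}=\infty.\end{cases}
\]
The same holds if $\xi$ is restricted to the integers.
\end{theorem}

Thus, for $\theta<2$, the bound
\[
|\wh\mu(\xi)|=O\Big(\xi^{-D/2}(\log\xi)^{-1/(2\theta)}(\log\log\xi)^{a}\Big)
\]
is true for $a>1/\theta$ and false for $a=1/\theta$.

\begin{corollary}[The endpoint exponent]\label{c:end}
Assume {\rm(H)}. Almost surely on $\{\mu\neq0\}$ we have $\dim_F\mu=D$, and $|\wh\mu(\xi)|^2=O(|\xi|^{-D})$ holds if and only if $W$ is in the squared super-critical regime.
\end{corollary}

The first assertion of Corollary \ref{c:end} is the known dimension formula. It is a consequence of our proofs and is not used in them.

\subsection{Consequences and discussions}\

\smallskip\noindent\textit{A. Log-normal weights.}
Let $W=e^{sZ-s^2/2}$, with $Z$ standard normal and $0<s^2<2\log b$. Then $g(t)=s^2t^2/2-\log b$, and there are three cases.
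\begin{itemize}
\item If $s^2<\frac12\log b$, then $D=1-s^2/\log b$, $\gamma=1$ and $\Lambda=M_\infty$.
\item If $s^2=\frac12\log b$, then $D=\gamma=\frac12$ and $\Lambda=\DD_\infty/\sqrt\pi$.
\item If $s^2>\frac12\log b$, then $\theta=\sqrt{2\log b}/s$ and $D=2(1-1/\theta)^2$.
\end{itemize}
The dimension is a continuously differentiable function of $s$. The power of $\log\xi$ in the envelope of $|\wh\mu|$ is not even continuous: it equals $\frac12$, $\frac14$ and $-\frac1{2\theta}$ in the three cases.

\smallskip\noindent\textit{B. Typical and extremal coefficients.}
By \cite{CHQW}, the typical size of $b^{nD/2}\wh\mu(b^n)$ in the three regimes is $1$, $n^{-1/4}$ and $n^{-3/(2\theta)}$ (the last for non-lattice $\log W$). When $\theta=2$, the extremal coefficients are larger by a factor $\sqrt n$, as for $b^n$ independent Gaussian variables. When $\theta<2$, the envelope has a different origin: rare generations that contain one exceptionally heavy interval.

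In the squared critical regime $\limsup\sqrt n\,M_n=\infty$ on $\{\mu\ne0\}$ \cite{AS}, so the natural normalized variance does not converge almost surely. Nevertheless \eqref{e:main} is an almost sure limit.

\smallskip\noindent\textit{C. Weights that are not covered.}
If (H) fails, then the set $\{t\ge1:\E W^t<\infty\}$ is a closed interval $[1,t_*]$ with $t_*\le2$. We make no claim about the rate for these weights. For their Fourier dimension, see \cite{CCFLQX,Fang}.

\subsection{Main ingredients}
The $k$-th generation contributes to $\wh\mu$ through a random trigonometric polynomial $P_k$ of degree less than $b^k$. We study the supremum norms of these polynomials.

\smallskip\noindent\textbf{Part 1. Pruning and Gaussian comparison ($\theta=2$).}
We discard a vertex when it has an ancestor $u$, beyond an early generation, for which $Y_u$ is not polynomially small. What is left behaves like a Gaussian process whose covariance is the Fourier transform of the pruned squared cascade. We show that this covariance is negligible off a very small resonant set, and this gives the exact constant.

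\smallskip\noindent\textbf{Part 2. The discarded part.}
Nothing is discarded in the squared sub-critical regime. In the squared critical regime, the discarded mass cannot simply be bounded generation by generation, because of the fluctuations of $\sqrt nM_n$. We split the discarded part into independent subtrees along a stopping line and show that its supremum norm concentrates.

\smallskip\noindent\textbf{Part 3. The Doob martingale of the norm ($\theta<2$).}
We expand $\|P_k\|_\infty$ itself as a martingale and group the increments by their distance to generation $k$. A deviation inequality that retains the mean of the $p$-variation lets us sum over $k$ with no loss. The matching lower bound comes from a theorem of Hu \cite{Hu}.

\subsection{Literature review}
The closest work is \cite{CHQW}. We take from it the three regimes, the role of the squared cascade and the link with branching random walks. Combining concentration at each generation with a net of frequencies is the method of \cite{SS,CLS}. Other cascade models are treated in \cite{LQT,RS}. The results of these papers on uniform decay, like those of \cite{CCFLQX,Fang}, concern the polynomial exponent.

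For Gaussian multiplicative chaos, Garban and Vargas \cite{GV} asked for optimal almost sure asymptotics. For \emph{critical} chaos, whose Fourier dimension is zero, Wong \cite{Wong} proved logarithmic decay, and Cai, Chen, Fang and Guo \cite{CCFG} proved an integral test. Their test has the form of Theorem \ref{t:two} with $\theta=1$ and $D=0$. They do not treat the sub-critical envelope, and Orsoni and Verreault \cite{OV} list the optimal logarithmic correction as a further question. We know of no earlier determination of the envelope for Mandelbrot cascades.

Several of our tools are classical. Supremum bounds for random polynomials go back to Salem and Zygmund \cite{SZ}, with the sharp constant due to Hal\'asz \cite{Hal}. The exponential supermartingale in Lemma \ref{l:mart} is a $p$-th power variant of Delyon's \cite{Del}. Expanding a norm as a martingale is Yurinskii's device \cite{Yu}. Lemma \ref{l:lind} is the Lindeberg method for maxima of \cite{Cha,CCK}. Barriers are used to obtain the Seneta--Heyde norming in \cite{AS,BM}.

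\subsection{Organization of the paper}
Sections \ref{s:pre} and \ref{s:ineq} collect preliminaries and inequalities. Sections \ref{s:prune}--\ref{s:bad} treat $\theta=2$, and Section \ref{s:super} treats $\theta<2$. The main results are assembled in Section \ref{s:proofs}. Two routine proofs are in the Appendix.

\section{Preliminaries}\label{s:pre}

\subsection{Notation}
We write $\ee(x)=e^{-2\pi ix}$, and $\|f\|=\sup_\R|f|$. The constants in $\lesssim$ are deterministic and depend only on $b$, the law of $W$ and fixed exponents. The letters $N$ and $I$ denote powers of two. ``Eventually'' means almost surely for all large $N$.

The parent of $u$ is $u^-$. The $\sigma$-algebra generated by the weights up to generation $n$ is $\F_n$, and $\E_n=\E[\,\cdot\,|\F_n]$. A superscript $(u)$ marks an object built from the weights strictly below $u$.

We use the Borel--Cantelli lemma also in conditional form: if $(\G_l)$ is a filtration and $\sum_l\PP(E_l|\G_l)<\infty$ almost surely, then almost surely only finitely many $E_l$ occur. (Apply the usual lemma to the events $E_l\cap\{\sum_{i\le l}\PP(E_i|\G_i)\le C\}$.)

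\subsection{The cascade and its polynomials}\label{s:cascade}
Let $x_u=\sum_iu_ib^{-i}$ and $I_u=[x_u,x_u+b^{-|u|}]$. The measure $\mu_n$ has density $\prod_{i\le n}W(u|_i)$ on $I_u$ for $|u|=n$, and $\mu$ is the almost sure weak limit of $\mu_n$. Let $\lambda=\mu_0$ be Lebesgue measure on $[0,1]$. Put
\[
c_0=b^{D/2-1},\qquad a_u=c_0^{|u|}\prod_{i=1}^{|u|}W(u|_i).
\]
Then $a_u^\theta=Y_u$ and $\mu_n(I_u)=b^{-nD/2}a_u$. Moreover $\mu$ is the sum over $|u|=n$ of the measures $b^{-nD/2}a_u\,\mu^{(u)}$, transported affinely to $I_u$.

We recall from \cite{KP} that $\E\mu([0,1])=1$, and that for $p>1$ we have $\E\mu([0,1])^p<\infty$ if and only if $\varphi(p)<0$. Up to a null set, $\{\mu\ne0\}$ is the survival event of the tree $\{u:a_u>0\}$. If $g(2)<0$, the same results apply to the weight $W^2/\E W^2$, so $M_\infty>0$ on $\{\mu\neq0\}$.

Define $P_0=1$ and
\[
P_k(\xi)=\sum_{|u|=k}a_{u^-}(W(u)-1)\,\ee(\xi x_u)\quad(k\ge1),\qquad T_k=\|P_k\|.
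\]
Computing $\wh\mu_k-\wh\mu_{k-1}$ gives
\begin{equation}\label{e:expand}
\wh\mu(\xi)=\wh\lambda(\xi)+c_0\sum_{k\ge1}b^{-kD/2}\,\wh\lambda(\xi b^{-k})\,P_k(\xi).
\end{equation}
We have $|\wh\lambda(t)|+|\wh\lambda'(t)|\lesssim\min(1,1/|t|)$, and Bernstein's inequality gives $\|P_k'\|\le2\pi T_k$. Since $0<D<1$, it follows that
\begin{equation}\label{e:window}
\xi^{D/2}\big(|\wh\mu(\xi)|+|\wh\mu'(\xi)|\big)\lesssim\sum_{k\ge0}b^{-|n-k|D/2}\,T_k\qquad(b^n\le\xi\le b^{n+1}).
\end{equation}

\subsection{The associated random walk}
Let $V(u)=-\log Y_u$. Vertices with $Y_u=0$ are omitted from all sums. Since $\E M_1=1$, there is a random walk $(S_n)$ with $S_0=0$ that satisfies the many-to-one formula
\[
\E\sum_{|u|=n}Y_u\,f\big(V(u|_1),\dots,V(u)\big)=\E f(S_1,\dots,S_n).
\]
Its step has mean $-g(\theta)$ and variance $\sigma^2$. By (H), $|S_1|$ has a finite exponential moment.

\emph{For the rest of this section assume $g(\theta)=0$.} Then $\sigma>0$ by Lemma \ref{l:H}. Let $\tau_x=\inf\{i\ge0:x+S_i<0\}$. For $x,y\ge0$ and $n\geq 1$,
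\begin{gather}
\PP(\tau_x>n)=\PP\big(\sigma\sqrt n\,|Z|\le x\big)+O(n^{-1/2}),\label{e:nagaev}\\
\PP\big(\tau_x>n,\ x+S_n\in[y,y+1]\big)\lesssim(1+x)(1+y)\,n^{-3/2},\label{e:local}
\end{gather}
where $Z$ is standard normal. The first estimate is uniform in $x$ and is Nagaev's theorem \cite{Na}, valid for centered steps with a third moment. The second holds for centered steps with finite positive variance; see \cite{AS} or \cite[\S2.2]{Hu}. They imply
\begin{gather}
\PP(\tau_x>n)\lesssim\frac{1+x}{\sqrt n},\qquad
\PP(\tau_x>n)=\sqrt{\frac2{\pi\sigma^2n}}\,\Big(x+O\Big(1+\frac{x^2}{\sqrt n}\Big)\Big),\label{e:ballot}\\
\PP(\tau_x=n)\lesssim(1+x)\,n^{-3/2},\qquad
\sup_{x\ge0}\sum_{n\ge0}\E\big[e^{-\delta(x+S_n)};\tau_x>n\big]<\infty\quad(\delta>0).\label{e:green}
\end{gather}
For the first bound in \eqref{e:green}, sum \eqref{e:local} at time $n-1$ against $\PP(S_1<-y)$. For the second, stop the walk at its first visit to $[y,y+1]$. Then \eqref{e:local} bounds the expected number of visits to this interval before $\tau_x$ by $C(1+y)^2$.

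We use two results on branching random walks. Both require $\sigma^2<\infty$ and
\[
\E\big[M_1\log_+^2M_1+\widetilde M\log_+\widetilde M\big]<\infty,\qquad\widetilde M=\sum_{|u|=1}Y_uV(u)_+ ,
\]
which follow from (H). Neither requires a non-lattice condition.
\begin{itemize}
\item[(B1)] \cite{BK,Ai}; see also \cite[\S1]{Hu}. Almost surely $\DD_n\to\DD_\infty<\infty$, and $\DD_\infty>0$ on survival.
\item[(B2)] \cite[Theorem 1.1]{Hu}. If $h\uparrow\infty$ and $\int^\infty dt/(th(t))=\infty$, then almost surely on survival, $\max_{|u|=n}Y_u>h(n)/\sqrt n$ for infinitely many $n$.
\end{itemize}

In any regime, we call a vertex $u$ \emph{$(m,y)$-good} if $|u|\ge m$ and $Y_{u|_i}\le y$ for all $m\le i\le|u|$. The other vertices of generation at least $m$ are \emph{$(m,y)$-bad}. The next estimates are standard.

\begin{lemma}\label{l:brw}
Assume $g(\theta)=0$, and let $\alpha>1$.
\begin{itemize}
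\item[(a)] For $0<r<1$, $\ \E\sup_{k\ge n}M_k^r\lesssim(1+n)^{-r/2}$.
\item[(b)] For $0<r<1/\alpha$, $\ \E\big(\sum_{|u|=n}Y_u^\alpha\big)^r\lesssim(1+n)^{-3r/2}$.
\item[(c)] Almost surely $\sum_uY_u^\alpha<\infty$. If $\varepsilon_n\ge0$ is summable, then $\sum_n\varepsilon_n\sqrt n\,M_n<\infty$ almost surely.
\item[(d)] For $m\ge0$ and $y>0$,
\[
\PP(\text{some vertex is $(m,y)$-bad}\mid\F_m)\le\frac{M_m}y,\qquad
\E_m\sum_{u\ (m,y)\text{-good}}Y_u^\alpha\lesssim y^{\alpha-1}M_m .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y^*=\sup_uY_u\ge1$. Since $Y_u\le M_{|u|}$, Doob's inequality gives $\PP(Y^*>e^l)\le e^{-l}$, and also the first bound in (d). By the many-to-one formula, \eqref{e:ballot} and \eqref{e:local}, for integers $l\ge0$,
\[
\E[M_n;Y^*\le e^l]\lesssim\frac{1+l}{(1+n)^{1/2}},\qquad
\E\Big[\sum_{|u|=n}Y_u^\alpha;Y^*\le e^l\Big]\lesssim\frac{(1+l)e^{(\alpha-1)l}}{(1+n)^{3/2}} .
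\]
This proves (c). Apply H\"older's inequality on each event $\{e^{l-1}<Y^*\le e^l\}$, which contributes a factor $e^{-(l-1)(1-r)}$, and sum over $l$. We obtain (b) and $\E M_n^r\lesssim(1+n)^{-r/2}$. Doob's weak-type inequality gives $\E_n\sup_{k\ge n}M_k^r\lesssim M_n^r$, and (a) follows.

Finally, let $w$ be a good vertex of generation $m$, and put $x=V(w)+\log y\ge0$. The conditional mean of the contribution of $w$ and its descendants to the sum in (d) is
\[
Y_w\,y^{\alpha-1}\sum_{n\ge0}\E\big[e^{-(\alpha-1)(x+S_n)};\tau_x>n\big].
\]
Now use \eqref{e:green}.
\end{proof}

\section{Martingale inequalities and Gaussian comparison}\label{s:ineq}

The lemmas of this section will often be applied under a conditional probability.

\begin{lemma}\label{l:mart}
Let $1<p\le2$. Let $L=\sum_id_i$ be a finite sum of real martingale differences for a filtration $(\G_i)$, and let $Q\ge\sum_i\big(|d_i|^p+\E[|d_i|^p|\G_{i-1}]\big)$. Then
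\begin{equation}\label{e:super}
\E\exp(zL-|z|^pQ)\le1\qquad(z\in\R),
\end{equation}
and for all $s>0$ and $t\ge2$,
\begin{equation}\label{e:dev}
\PP(|L|\ge ts,\ Q\le s^p)\lesssim e^{-t}\min\big(1,\ s^{-p}\,\E Q\big).
\end{equation}
\end{lemma}

\begin{proof}
For every real $x$ we have $e^{x-|x|^p}\le1+x+|x|^p$. Indeed, for $|x|\le1$ use $e^x\le1+x+x^2$; for $|x|>1$ the left side is at most $1$ and the right side is at least $1$. Hence
\[
\E\big[e^{zd_i-|zd_i|^p}\,\big|\,\G_{i-1}\big]\le\exp\E\big[|zd_i|^p\,\big|\,\G_{i-1}\big],
\]
and \eqref{e:super} follows by iteration.

Put $X=\pm L/s-Q/s^p$. On the event $\{\pm L\ge ts,\ Q\le s^p\}$ we have $X\ge t-1$. Markov's inequality for $e^X$ gives the bound $e^{1-t}$. Next let $\psi(x)=e^x-1-x\ge0$. By \eqref{e:super}, $\E\psi(X)\le-\E X=s^{-p}\E Q$. Also $\psi(x)\gtrsim e^t$ for $x\ge t-1\ge1$. Markov's inequality for $\psi(X)$ gives the other bound.
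\end{proof}

\begin{lemma}[Salem--Zygmund bound]\label{l:SZ}
Let $1<p\le2$ and $k\ge1$. Let $R=\sum_id_i$, where each $d_i$ is a random linear combination of the functions $\xi\mapsto\ee(\xi x_u)$, $|u|=k$. Suppose that $(d_i(\xi))_i$ are martingale differences for each $\xi$, and that $Q\ge\sum_i\big(\|d_i\|^p+\E[\|d_i\|^p|\G_{i-1}]\big)$. Then there is $C=C(b)$ such that, for $s,x>0$,
\[
\E\|R\|\le Ck^{1-1/p}(\E Q)^{1/p},\qquad
\PP\big(\|R\|>C(k+x)^{1-1/p}s,\ Q\le s^p\big)\le e^{-x}.
\]
\end{lemma}

\begin{proof}
The function $R$ has period $b^k$, and $\|R'\|\le2\pi\|R\|$. So $\|R\|\le2\max_{\Z/7}|R|\le4\max_lL_l$, where the $L_l$ are the $28b^k$ values of $\pm\re R$ and $\pm\operatorname{Im}R$ on one period of $\Z/7$. By \eqref{e:super} and Jensen's inequality, $z\,\E\max_lL_l-z^p\,\E Q\le\log(28b^k)$ for all $z>0$. Optimizing in $z$ gives the first claim. Taking $z=y^{1/p}/s$ in \eqref{e:super} gives $\PP(L_l\ge2y^{1-1/p}s,\ Q\le s^p)\le e^{-y}$. A union bound with $y=x+\log(28b^k)$ gives the second claim.
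\end{proof}

In particular, if $\E W^p<\infty$ and $1<p\le2$, then
\begin{equation}\label{e:Tk}
\E_{k-1}T_k\lesssim k^{1-1/p}\Big(\sum_{|v|=k-1}a_v^p\Big)^{1/p}.
\end{equation}
The same bound holds when the parents $v$ are restricted, in $P_k$ and on the right side, to an $\F_{k-1}$-measurable set. With $p=\theta$ we get $\E T_k\lesssim k^{1/2}$. By Borel--Cantelli,
\begin{equation}\label{e:crude}
T_k=O(k^2)\quad\text{almost surely}.
\end{equation}

The following lemma is proved in the Appendix.

\begin{lemma}[Gaussian comparison]\label{l:lind}
Let $2<p\le3$ and $d\ge3$. Let $Z_v$ be finitely many independent centered random vectors in $\R^d$, and let $Z=\sum_vZ_v$. Let $G$ be a centered Gaussian vector with the covariance of $Z$. Put $\Delta=(\log d)^4\sum_v\E|Z_v|_\infty^p$. Then for every real $t$,
\[
\PP\big(\max_iZ^i>t+2\big)\le\PP\big(\max_iG^i>t\big)+C\Delta,
\]
with $C$ absolute. The same holds with $Z$ and $G$ exchanged.
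\end{lemma}

\section{The pruned squared cascade}\label{s:prune}

In Sections \ref{s:prune}--\ref{s:bad} we assume $\theta=2$. Set
\[
(\rho_n,\Lambda_0)=(1,M_\infty)\quad\text{if }g(2)<0,\qquad
(\rho_n,\Lambda_0)=\Big(n^{-1/2},\sqrt{\tfrac2{\pi\sigma^2}}\,\DD_\infty\Big)\quad\text{if }g(2)=0.
\]
Fix $p\in(2,3]$ with $\varphi(p)<0$. If $g(2)<0$, take $p$ so close to $2$ that also $\varphi(p)/p<\varphi(2)/2$. Put
\[
q=p/2,\qquad A=20/(q-1),\qquad m=\lfloor N^{1/3}\rfloor .
\]
In these three sections, \emph{good} and \emph{bad} mean $(m,N^{-A})$-good and $(m,N^{-A})$-bad. A good vertex satisfies $Y_v^q\le N^{-20}Y_v$.

Let $\B$ be the set of bad vertices of generation at most $2N$ that have no bad proper ancestor. For $m\le j\le2N$ define
\[
\nu_j=\sum_{|v|=j,\ v\text{ good}}Y_v\,\delta_{x_v},\qquad H_j=\sum_{u\in\B,\ |u|=j}Y_u,\qquad
\mathcal R_j=\{\eta\in\R:\dist(\eta,b^j\Z)<Nb^m\}.
\]
All these objects depend on $N$. We call $\mathcal R_j$ the resonant set.

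\begin{lemma}\label{l:conc}
Eventually, for all $m<j\le2N$,
\[
\|\wh\nu_j-\E_m\wh\nu_j\|\le N^{-2},\qquad|H_j-\E_mH_j|\le N^{-2}.
\]
\end{lemma}

\begin{proof}
Consider $R(\eta)=\sum_{|v|=j}Y_vf_v\,\ee(\eta x_v)$, where $f_v\in\{0,1\}$ depends only on the weights along the path to $v$ and vanishes unless $v^-$ is good. Both $\wh\nu_j$ and (at $\eta=0$) $H_j$ are of this form.

Reveal the weights $W(u)$, $m<|u|\le j$, one at a time, generation by generation. Let $d_u$ be the corresponding martingale differences of $R$. Only the terms with $v$ equal to or descending from $u$ contribute to $d_u$, and they vanish if $u^-$ is bad. The conditional mean of the sum of $Y_v$ over these $v$ is $Y_{u^-}/b$ before $W(u)$ is revealed, and $Y_u$ afterwards. Hence
\[
\|d_u\|\lesssim\mathbf 1_{\{u^-\text{ good}\}}\,Y_{u^-}\big(1+W(u)^2\big).
\]
As $\E W^{2q}<\infty$, Lemma \ref{l:SZ} applies with exponent $q$ and
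\[
\E Q\lesssim\sum_{i=m}^{j-1}\E\sum_{|v|=i,\ v\text{ good}}Y_v^q\lesssim N^{-19}.
\]
It gives $\E\|R-\E_mR\|\lesssim N^{1-20/q}\le N^{-12}$. Markov's inequality and Borel--Cantelli finish the proof.
\end{proof}

\begin{proposition}\label{p:flat}
Almost surely, as $N\to\infty$ and uniformly for $N/2\le j\le2N$,
\[
\wh\nu_j(0)=(\Lambda_0+o(1))\,\rho_j,\qquad\sup_{\eta\notin\mathcal R_j}|\wh\nu_j(\eta)|=o(\rho_j).
\]
In the squared sub-critical regime, eventually no vertex is bad.
\end{proposition}

\begin{proof}
For $|w|=m$, let $\pi_w$ be the value of $\PP(\tau_x>j-m)$ at $x=V(w)-A\log N$. Given $\F_m$, the paths from $w$ to its descendants in generation $j$ all have the same law. By the many-to-one formula,
\[
\E_m\wh\nu_j(\eta)=\Big(\sum_{|w|=m}Y_w\pi_w\,\ee(\eta x_w)\Big)\cdot b^{m-j}\sum_{0\le l<b^{j-m}}\ee(\eta\,l\,b^{-j}).
\]
The second factor has modulus at most $b^m/(2\dist(\eta,b^j\Z))$. So $|\E_m\wh\nu_j(\eta)|\le\E_m\wh\nu_j(0)/N$ off $\mathcal R_j$. In view of Lemma \ref{l:conc}, only the assertions on $\wh\nu_j(0)$ and on bad vertices remain.

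\smallskip\emph{Squared sub-critical regime.}
The mean $\E\sum_{|u|=k}Y_u^q=e^{k(\varphi(p)-q\varphi(2))}$ decays exponentially. So there is $c>0$ such that, almost surely, $\max_{|u|=k}Y_u\le e^{-ck}$ for all large $k$. Thus eventually no vertex is bad, and $\wh\nu_j(0)=M_j\to M_\infty$.

\smallskip\emph{Squared critical regime.}
By Lemma \ref{l:brw}(a) and the identity $\E\sum_{|w|=m}Y_wV(w)^2=\sigma^2m$, eventually
\begin{equation}\label{e:early}
M_m\le N^{-1/7},\qquad\sum_{|w|=m}Y_wV(w)^2\le N^{2/5}.
\end{equation}
In particular $V(w)\ge0$ for all $|w|=m$. By \eqref{e:ballot},
\[
\pi_w=\sqrt{\frac2{\pi\sigma^2(j-m)}}\,\Big(V(w)+O\big(\log N+N^{-1/2}V(w)^2\big)\Big).
\]
This also holds when $V(w)<A\log N$, in which case $\pi_w=0$. Therefore
\[
\E_m\wh\nu_j(0)=\sqrt{\frac2{\pi\sigma^2(j-m)}}\,\Big(\DD_m+O\big(N^{-1/7}\log N+N^{-1/10}\big)\Big).
\]
We conclude by (B1) and Lemma \ref{l:conc}.
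\end{proof}

\begin{lemma}\label{l:line}
In the squared critical regime, the following event holds eventually:
\[
\Omega_N^*=\Big\{\sum_{i=m}^{2N}H_i\le N^{-1/8}\Big\}\cap\Big\{\max_{N/4\le i\le2N}H_i\le N^{-5/4}\Big\}.
\]
\end{lemma}

\begin{proof}
By the many-to-one formula, $\E_mH_i=\sum_{|w|=m}Y_w\,\PP(\tau_x=i-m)\big|_{x=V(w)-A\log N}$. Hence $\E_m\sum_iH_i\le M_m$. The first condition follows from \eqref{e:early}, Markov's inequality and conditional Borel--Cantelli. For $i\ge N/4$, \eqref{e:green} gives eventually $\E_mH_i\lesssim N^{-3/2}(M_m+\DD_m)$. The second condition now follows from (B1) and Lemma \ref{l:conc}.
\end{proof}

\section{Extremal coefficients of the pruned cascade}\label{s:gauss}

\subsection{Decomposition of $\wh\mu$}
Given a large integer $n$, define $N,K,j$ by
\[
N\le n<2N,\qquad K=\lceil6\log_bN\rceil,\qquad j=n-K\in[N/2,2N].
\]
For $b^n\le\xi\le b^{n+1}$ put $t=\xi b^{-j}$. Then $N^6\le t\le b^2N^6$ and $\Phi(t)=\Phi(\xi)$. Let
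\[
U(t)=\frac{t^{D/2}}{\sqrt{\Phi(t)}}\,\big(\wh\mu(t)-\wh\lambda(t)\big).
\]
Self-similarity at generation $j$ gives
\begin{equation}\label{e:split}
\frac{\xi^{D/2}\wh\mu(\xi)}{\sqrt{\Phi(\xi)}}=\frac{\xi^{D/2}\wh\mu_j(\xi)}{\sqrt{\Phi(\xi)}}+F_n(\xi)+F_n^{\rm bad}(\xi),
\qquad
F_n(\xi)=\sum_{|v|=j,\ v\text{ good}}a_v\,\ee(\xi x_v)\,U^{(v)}(t),
\end{equation}
where $F_n^{\rm bad}$ is the corresponding sum over bad vertices. By \eqref{e:expand} and \eqref{e:crude}, almost surely and uniformly in $\xi$,
\begin{equation}\label{e:coarse}
\xi^{D/2}|\wh\mu_j(\xi)|\lesssim\sum_{k\le j}b^{-(n-k)(1-D/2)}\,T_k=O(N^{-3}n^2)=o(1).
\end{equation}

The processes $U^{(v)}$ are centered, independent, and independent of $\F_j$. The terms of \eqref{e:expand} are orthogonal, and $\E|P_k(t)|^2=b\Var W$ for $k\ge1$. As $c_0^2b=1/\E W^2$, we get
\[
t^D\,\E|\wh\mu(t)-\wh\lambda(t)|^2=\frac{\Var W}{\pi^2\,\E W^2}\sum_{k\ge1}\frac{\sin^2(\pi tb^{-k})}{(tb^{-k})^{2-D}} .
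\]
Comparing with the definition of $\Phi$, and using $\E\mu([0,1])^p<\infty$, we obtain
\begin{equation}\label{e:U}
1-O(t^{D-2})\le\E|U(t)|^2\le1,\qquad\E\sup_{N^6\le t\le b^2N^6}|U(t)|^p\lesssim N^9 .
\end{equation}

\subsection{The maximum of the good part}
Let $\Gamma_n=[b^n,b^{n+1}]\cap N^{-3}\Z$.

\begin{proposition}\label{p:good}
Fix $1\le s<s'\le b$. Almost surely on $\{\mu\ne0\}$,
\[
\limsup_{n\to\infty}\ \max_{\xi\in\Gamma_n}\frac{|F_n(\xi)|^2}{\rho_n\,n\log b}\le\Lambda_0\le
\liminf_{n\to\infty}\ \max_{\xi\in\Z\cap[sb^n,s'b^n]}\frac{|F_n(\xi)|^2}{\rho_n\,n\log b}.
\]
\end{proposition}

\begin{proof}
Fix $\varepsilon\in(0,1/20)$. Put $\varsigma=\wh\nu_j(0)$ and $z=\sqrt{\varsigma\,n\log b}$, and consider the $\F_j$-measurable event
\[
\Omega_n=\Big\{\varsigma\ge n^{-3/4},\ \sup_{\eta\notin\mathcal R_j}|\wh\nu_j(\eta)|\le\varepsilon\varsigma\Big\}.
\]
By Proposition \ref{p:flat}, almost surely on $\{\mu\ne0\}$, the event $\Omega_n$ holds for all large $n$ and $\varsigma\sim\Lambda_0\rho_n$. We condition on $\F_j$ and work on $\Omega_n$, where $z\gtrsim n^{1/8}$.

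\smallskip\emph{Step 1. Passage to a Gaussian process.}
Let $G(\xi)$ be the centered complex Gaussian process whose real and imaginary parts have the same conditional covariances as those of $F_n$. Then
\[
\E G(\xi)\overline{G(\xi')}=\wh\nu_j(\xi-\xi')\,\E U(t)\overline{U(t')},\qquad
\E G(\xi)G(\xi')=\wh\nu_j(\xi+\xi')\,\E U(t)U(t').
\]
By \eqref{e:U},
\begin{equation}\label{e:cov}
\E|G(\xi)|^2=(1-o(1))\varsigma\le\varsigma,\quad
|\E G(\xi)\overline{G(\xi')}|\le|\wh\nu_j(\xi-\xi')|,\quad
|\E G(\xi)G(\xi')|\le|\wh\nu_j(\xi+\xi')|.
\end{equation}
We shall apply Lemma \ref{l:lind} to subfamilies of the variables $\re(\ee(l/N)F_n(\xi))$, with $0\le l<N$ and $\xi\in\Gamma_n$. Here $\log d\lesssim N$, so by \eqref{e:U},
\[
\Delta\lesssim N^4\cdot N^9\sum_{|v|=j,\ v\text{ good}}Y_v^q\le N^{-7}M_j .
\]
The expectations of these errors are summable over $n$.

\smallskip\emph{Step 2. Upper bound.}
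By \eqref{e:cov}, the variance of $\re(\ee(l/N)G(\xi))$ is at most $(1+\varepsilon)\varsigma/2$ if $2\xi\notin\mathcal R_j$. It is at most $\varsigma$ in all cases. There are $O(N^4b^n)$ pairs $(l,\xi)$. Only $O(N^5b^{K+m})=e^{o(n)}$ of them have $2\xi\in\mathcal R_j$. Hence
\[
\PP\Big(\max_{l,\xi}\re\big(\ee(l/N)G(\xi)\big)>(1+\varepsilon)z\Big)\lesssim N^4b^nb^{-(1+\varepsilon)n}+e^{o(n)}b^{-n/2},
\]
which is summable. Every complex number $w$ satisfies $\cos(\pi/N)\,|w|\le\max_l\re(\ee(l/N)w)$. Lemma \ref{l:lind} and Borel--Cantelli now give, almost surely on $\{\mu\neq0\}$, $\max_{\Gamma_n}|F_n|\le(1+2\varepsilon)z$ for all large $n$.

\smallskip\emph{Step 3. Lower bound.}
Since $K\to\infty$, for large $n$ there is an integer $l_0$ with $[l_0b^j,(l_0+1)b^j]\subset[sb^n,s'b^n]$. Let
\[
\Xi=l_0b^j+\big([b^j/8,\,b^j/4]\cap Nb^m\Z\big)\subset\Z .
\]
Then $\log|\Xi|\sim n\log b$. For $\xi,\xi'\in\Xi$ we have $\xi+\xi'\notin\mathcal R_j$, and also $\xi-\xi'\notin\mathcal R_j$ if $\xi\ne\xi'$. By \eqref{e:cov}, for large $n$,
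\[
\E\big(\re G(\xi)-\re G(\xi')\big)^2\ge(1-4\varepsilon)\varsigma\qquad(\xi\ne\xi'\text{ in }\Xi).
\]
Compare with independent normal variables of variance $(1-4\varepsilon)\varsigma/2$. The Sudakov--Fernique inequality (see \cite[Chapter 3]{LT}) gives
\[
\E\max_\Xi\re G\ge(1-o(1))\sqrt{(1-4\varepsilon)\varsigma\log|\Xi|}\ge(1-3\varepsilon)z .
\]
All variances are at most $\varsigma$, so Gaussian concentration yields
\[
\PP\big(\max_\Xi\re G\le(1-4\varepsilon)z\big)\le e^{-\varepsilon^2z^2/(2\varsigma)}=b^{-\varepsilon^2n/2}.
\]
By Lemma \ref{l:lind} and Borel--Cantelli, almost surely on $\{\mu\neq0\}$, $\max_\Xi|F_n|\ge(1-5\varepsilon)z$ for all large $n$. Let $\varepsilon\to0$ along a sequence.
\end{proof}

\section{The discarded part in the squared critical regime}\label{s:bad}

In this section $\theta=2$ and $g(2)=0$.

\begin{lemma}\label{l:Tstar}
For $1/2<r<1$ and $n\ge1$, $\ \E\max_{1\le k\le n}T_k^{2r}\lesssim n^{r/2}$.
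\end{lemma}

\begin{proof}
Lemma \ref{l:SZ} applies to $P_k$ with exponent $2$ and $Q=C(M_{k-1}+M_k)$. Choose $r'\in(r,1)$ and $\delta>0$ with $(2-\delta)r'>2r$. For $y\ge1$ and $I\le k<2I$, use the tail bound of Lemma \ref{l:SZ} with $s^2=y^{2-\delta}I^{-1/2}$ and $x=y^\delta I$. Together with Lemma \ref{l:brw}(a), it gives
\begin{align*}
\PP\Big(\max_{I\le k<2I}T_k>C'yI^{1/4}\Big)&\le\PP\Big(2C\sup_{k\ge I-1}M_k>s^2\Big)+Ie^{-y^\delta I}\\
&\lesssim y^{-(2-\delta)r'}+e^{-y^\delta/2}.
\end{align*}
Thus $\E\max_{I\le k<2I}T_k^{2r}\lesssim I^{r/2}$. Sum over dyadic $I\le n$.
\end{proof}

\begin{proposition}\label{p:bad}
Almost surely, $\sup_{b^n\le\xi\le b^{n+1}}|F_n^{\rm bad}(\xi)|=o(n^{1/4})$.
\end{proposition}

\begin{proof}
For $N/2\le j\le2N$ and $k>j$, let $R_{j,k}$ be the part of the sum $P_k$ that comes from the vertices $u$ with $u|_j$ bad. Expanding each $U^{(v)}$ by \eqref{e:expand}, we find, with $j=n-K$,
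\[
|F_n^{\rm bad}(\xi)|\lesssim\sum_{k>j}b^{-|n-k|D/2}\,\|R_{j,k}\| .
\]
By \eqref{e:Tk}, $\E\|R_{j,k}\|\lesssim k^{1/2}$. So the part of this sum with $k>3N$ has exponentially small mean, and it tends to zero almost surely. It suffices to show that eventually
\begin{equation}\label{e:goal}
\|R_{j,k}\|\lesssim N^{1/4-1/128}\qquad\text{for all }N/2\le j\le2N,\ j<k\le3N .
\end{equation}

Let $\G$ be generated by $\B$ and the weights of all vertices that are not proper descendants of a vertex of $\B$. Given $\G$, the subtrees below the vertices of $\B$ carry independent copies of the cascade, and
\begin{equation}\label{e:Rline}
R_{j,k}(\xi)=\sum_{u\in\B,\ |u|\le j}a_u\,\ee(\xi x_u)\,P^{(u)}_{k-|u|}(\xi b^{-|u|}).
\end{equation}
We work on the event $\Omega_N^*\in\G$ of Lemma \ref{l:line}. Fix $r\in(1/2,1)$ with $A(1-r)\le1/16$. Every $u\in\B$ has $Y_u>N^{-A}$, so
\begin{equation}\label{e:Yr}
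Y_u^r\le N^{1/16}\,Y_u\qquad(u\in\B).
\end{equation}

\emph{Step 1. The conditional mean.}
Apply Lemma \ref{l:SZ} with exponent $2$, given $\G\vee\F_{k-1}$. Then use Jensen's inequality, the subadditivity of $x\mapsto x^r$, Lemma \ref{l:brw}(a) and \eqref{e:Yr}:
\begin{align*}
\E\big[\|R_{j,k}\|\,\big|\,\G\big]&\lesssim N^{1/2}\,\E\Big[\Big(\sum_{u\in\B,\,|u|\le j}Y_uM^{(u)}_{k-1-|u|}\Big)^{1/2}\,\Big|\,\G\Big]\\
&\lesssim N^{1/2}\Big(N^{1/16}\sum_{i=m}^{j}H_i\,(k-i)^{-r/2}\Big)^{1/(2r)}.
\end{align*}
On $\Omega_N^*$, the indices $i<N/4$ contribute $O(N^{-1/8-r/2})$ to the last sum. The others contribute $O(N^{-5/4}N^{1-r/2})$. Hence
\begin{equation}\label{e:mean}
\E\big[\|R_{j,k}\|\,\big|\,\G\big]\lesssim N^{1/4-1/(32r)}\le N^{1/4-1/32}.
\end{equation}

\emph{Step 2. The fluctuations.}
Let $T_*=\max_{1\le k\le3N}T_k$. Reveal the subtrees in \eqref{e:Rline} one at a time. By the triangle inequality and independence, the martingale difference of $\|R_{j,k}\|$ associated with $u$ is at most $a_u(T_*^{(u)}+\E T_*)$ in modulus. So Lemma \ref{l:mart} applies with exponent $2r$ and
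\[
Q=C\sum_{u\in\B}Y_u^r\Big(\big(T_*^{(u)}\big)^{2r}+\E T_*^{2r}\Big).
\]
This $Q$ does not depend on $(j,k)$. By Lemma \ref{l:Tstar} and \eqref{e:Yr}, $\E[Q|\G]\lesssim N^{r/2-1/16}$ on $\Omega_N^*$.

Define $s$ by $s^{2r}=N^{r/2-1/32}$, so that $s\le N^{1/4-1/64}$. Then $\PP(Q>s^{2r}|\G)\lesssim N^{-1/32}$. Apply \eqref{e:dev} with $t=N^{1/128}$ to each of the $O(N^2)$ pairs $(j,k)$, and use \eqref{e:mean}. The probability that $\Omega_N^*$ holds and \eqref{e:goal} fails is then
\[
O\big(N^{-1/32}+N^2\exp(-N^{1/128})\big).
\]
This is summable over dyadic $N$, and Lemma \ref{l:line} completes the proof.
\end{proof}

\section{The squared super-critical regime}\label{s:super}

In this section $\theta<2$, and $h$ is positive and non-decreasing.

\subsection{Upper bound}
Since $\frac5{2\theta}-1>\frac1{2\theta}$, we can fix $p\in(\theta,2]$ with $\E W^p<\infty$ and
\[
\kappa:=\frac5{2p}-1>\frac1{2\theta}.
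\]
Combine \eqref{e:Tk} with Lemma \ref{l:brw}(b) for $\alpha=p/\theta$ and $r=1/p$. This gives
\begin{equation}\label{e:meanT}
\E T_k\lesssim(1+k)^{-\kappa}\qquad(k\ge0).
\end{equation}

\begin{proposition}\label{p:upper}
There is a constant $C$, independent of $h$, such that if $\int_1^\infty dt/(th(t))<\infty$, then almost surely
\[
\limsup_{k\to\infty}\ T_k\,\big(\sqrt k/h(k)\big)^{1/\theta}\le C .
\]
\end{proposition}

\begin{proof}
The hypothesis means that $\sum_N1/h(N)<\infty$, the sum being over dyadic $N$. In particular $h\to\infty$. Put $y=(h(N)/\sqrt N)^{1/\theta}$. We must show that eventually $T_k\lesssim y$ for all $N\le k<2N$.

\smallskip\emph{Step 1. The Doob martingale.}
Reveal the weights one at a time, generation by generation, and write $T_k=\E T_k+\sum_{1\le|u|\le k}d_{k,u}$. Replacing $W(u)$ by an independent copy $W'$ changes $P_k$ by a function of norm at most
\[
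a_{u^-}\,|W(u)-W'|\,T^{(u)}_{k-|u|}.
\]
The last factor is independent of $W'$ and of the weights revealed so far. By \eqref{e:meanT},
\begin{equation}\label{e:incr}
|d_{k,u}|\lesssim a_{u^-}\,(1+W(u))\,(k-|u|+1)^{-\kappa}.
\end{equation}
Also $\E T_k=o(y)$.

\smallskip\emph{Step 2. Distant generations.}
Let $L_k$ be the sum of the $d_{k,u}$ with $k-|u|+1\ge N/2$. As $a_{u^-}W(u)=a_u/c_0$, Lemma \ref{l:mart} applies to $L_k$ with $Q=CN^{-\kappa p}\sum_ua_u^p$. The last sum runs over the whole tree, and it is almost surely finite by Lemma \ref{l:brw}(c).

Choose $\delta>0$ with $\kappa-2\delta>1/(2\theta)$. Use \eqref{e:dev} with $s=N^{\delta-\kappa}$ and $t=N^\delta$. Eventually $Q\le s^p$, and $\sum_NNe^{-N^\delta}<\infty$. Therefore eventually
\[
\max_{N\le k<2N}|L_k|\le N^{2\delta-\kappa}=o(y).
\]

\emph{Step 3. Nearby generations.}
The remaining vertices have $|u|\ge N/2+2$. In this step put $m=N/2$, and let \emph{good} mean $(m,y^\theta)$-good. For dyadic $I\le N/4$ let
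\[
L_{k,I}=\sum_{I\le k-|u|+1<2I}d_{k,u}\,\mathbf 1_{\{u^-\text{ good}\}}.
\]
The indicators are predictable, so this is a sum of martingale differences. For $i>m$ define
\[
\Theta_i=\sum_{|u|=i,\ u^-\text{ good}}a_{u^-}^p\big(1+W(u)^p\big),\qquad\Theta=\sum_{i>m}\Theta_i .
\]
Lemma \ref{l:brw}(d) gives $\E_m\Theta\lesssim y^{p-\theta}M_m$. Hence the event
\[
E=\{\Theta\le y^p\text{ and no vertex is bad}\}
\]
satisfies $\PP(E^c|\F_m)\lesssim M_m/y^\theta$.

By \eqref{e:incr}, Lemma \ref{l:mart} applies to $L_{k,I}$, given $\F_m$, with
\[
Q_{k,I}=C_1^p\,I^{-\kappa p}\sum_{i:\ I\le k-i+1<2I}\Theta_i .
\]
Take $s=C_1I^{-\kappa}y$ and $t=2I^{\kappa/2}$. On $E$ we have $Q_{k,I}\le s^p$. Each index $i$ occurs in $Q_{k,I}$ for at most $I$ values of $k$. The bound \eqref{e:dev}, with its factor $s^{-p}\E Q$, therefore gives
\[
\sum_{I}\sum_{N\le k<2N}\PP\big(E,\ |L_{k,I}|\ge2C_1I^{-\kappa/2}y\ \big|\ \F_m\big)
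\lesssim\sum_Ie^{-2I^{\kappa/2}}\,I\,\frac{\E_m\Theta}{y^p}\lesssim\frac{M_m}{y^\theta}.
\]
Now $M_m/y^\theta=\sqrt N\,M_{N/2}/h(N)$ is almost surely summable over $N$, by Lemma \ref{l:brw}(c). By conditional Borel--Cantelli, eventually $E$ holds and $|L_{k,I}|\le2C_1I^{-\kappa/2}y$ for all $k$ and $I$.

On $E$ we have $T_k=\E T_k+L_k+\sum_IL_{k,I}$. Since $\sum_II^{-\kappa/2}<\infty$ over dyadic $I$, the proof is complete.
\end{proof}

\subsection{Heavy intervals}

\begin{proposition}\label{p:lower}
If $\int_1^\infty dt/(th(t))=\infty$, then almost surely on $\{\mu\ne0\}$,
\[
\limsup_{n\to\infty}\ b^{nD/2}\big(\sqrt n/h(n)\big)^{1/\theta}\max_{|u|=n}\mu(I_u)=\infty .
\]
\end{proposition}

\begin{proof}
If $h$ is bounded, replace it by $\max(h(t),\log\log(t+3))$. So we may assume $h\uparrow\infty$. Fix $c>0$ with $\PP(\mu([0,1])\ge c)\ge c$, and fix an integer $l\ge1$.

Let $u_n$ be the first maximizer of $Y_u$ in generation $n$. Put
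\[
A_n=\{Y_{u_n}>l\,h(n)/\sqrt n\}\in\F_n,\qquad B_n=\{\mu^{(u_n)}([0,1])\ge c\}.
\]
Then $\PP(B_n|\F_n)\ge c$. For $n\ge n_0$, the event $\bigcup_{k\ge n_0}(A_k\cap B_k)$ therefore has conditional probability at least $c\mathbf 1_{A_n}$ given $\F_n$. By (B2), $A_n$ occurs infinitely often on $\{\mu\ne0\}$. By L\'evy's zero-one law, so does $A_n\cap B_n$. On this event
\[
\mu(I_{u_n})\ge c\,b^{-nD/2}\big(l\,h(n)/\sqrt n\big)^{1/\theta}.
\]
Let $l\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{t:one}, \ref{t:two} and Corollary \ref{c:end}}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:one}}
Consider the three terms in \eqref{e:split}. The first tends to zero by \eqref{e:coarse}. The third is $o(\sqrt{n\rho_n})$, by Proposition \ref{p:flat} in the squared sub-critical regime and by Proposition \ref{p:bad} in the squared critical regime. In both regimes,
\[
\Lambda_0\,\rho_n\,n\log b\sim\Lambda(\log\xi)^\gamma\qquad(b^n\le\xi\le b^{n+1}).
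\]
Proposition \ref{p:good} therefore gives the upper bound in \eqref{e:main} for $\xi\in\bigcup_n\Gamma_n$.

By \eqref{e:window} and \eqref{e:crude}, the derivative of $\xi^{D/2}\wh\mu(\xi)$ is $O(n^2)$ on $[b^n,b^{n+1}]$. So this function varies by $o(1)$ between neighboring points of $\Gamma_n$. The same is true of $\log\Phi$, by continuity and periodicity. The upper bound thus holds for all real $\xi$.

For the lower bound, take the almost sure event of Proposition \ref{p:good} for all rational $s<s'$. Given $c>1$, divide $[1,b]$ into finitely many intervals $[s,s']$ with rational endpoints and $s'/s\le\sqrt c$. Every interval $[x,cx]$ with $x\ge1$ contains one of the intervals $[sb^n,s'b^n]$. This gives the lower bound in \eqref{e:main}, already along the integers.

Finally, \eqref{e:limsup} follows by taking $x=b^n\xi_0$, where $\xi_0$ maximizes $\Phi$, and letting $c\downarrow1$. \qed

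\subsection{Proof of Theorem \ref{t:two}}
Suppose that the integral converges. Apply Proposition \ref{p:upper} to the function $\varepsilon h(\cdot/4)$, and insert the result in \eqref{e:window}. Let $b^n\le\xi\le b^{n+1}$. For $n/2\le k\le2n$ we have $h(k/4)\le h(\log\xi)$. By \eqref{e:crude}, the other values of $k$ contribute an amount that is exponentially small in $n$. So the upper limit in the theorem is at most $C\varepsilon^{1/\theta}$. Let $\varepsilon\to0$.

Suppose that the integral diverges, and consider a realization for which the upper limit along the integers is finite. Integrating the Fej\'er kernel of order $b^n$ against $\mu$ gives, for $|u|=n$,
\[
\mu(I_u)\lesssim b^{-n}\sum_{|l|<b^n}|\wh\mu(l)| .
\]
Since $h$ is non-decreasing and $D<1$, the right side is
\[
O\Big(b^{-nD/2}\big(h(n\log b)/\sqrt n\big)^{1/\theta}\Big).
\]
By Proposition \ref{p:lower}, applied to $t\mapsto h(t\log b)$, such realizations form a null subset of $\{\mu\ne0\}$. \qed

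\subsection{Proof of Corollary \ref{c:end}}
Note that $|\wh\mu(-\xi)|=|\wh\mu(\xi)|$. For $\theta=2$, use \eqref{e:limsup}. For $\theta<2$, Theorem \ref{t:two} with $h(t)=t^{1/2}$ shows that $\xi^{D/2}\wh\mu(\xi)\to0$, and with $h=1$ it shows that $\dim_F\mu\le D$. \qed

\appendix
\section{}

\subsection{Elementary properties of the weight}

\begin{lemma}\label{l:H}
Assumption {\rm(H)} holds if $\E W^{2+\varepsilon}<\infty$ for some $\varepsilon>0$, or if $\{t>1:\E W^t<\infty\}$ is non-empty and open. Under {\rm(H)} we have $0<D<1$, and $\sigma>0$ whenever $g(\theta)=0$.
\end{lemma}

\begin{proof}
In the first case, either $g(2)\le0$ or $g$ vanishes somewhere in $(1,2)$. In the second case we may assume that the set is $(1,t_*)$ with $t_*\le2$. Then $\varphi(t)/t$ tends to infinity as $t\uparrow t_*$, by Fatou's lemma. Its derivative $g(t)/t^2$ is negative near $1$, so $g$ vanishes somewhere in $(1,t_*)$.

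Assume (H). The function $g$ is non-positive on $[1,\theta]$ and negative near $1$. Hence $\varphi(\theta)/\theta<\varphi(1)=0$, that is, $D>0$. Since $\E W^\theta>1$, we have $\varphi(\theta)>(1-\theta)\log b\ge-\frac\theta2\log b$, that is, $D<1$.

If $\varphi''(\theta)=0$, then $W$ takes only one positive value. In that case $\varphi$ is affine and $g\equiv g(1)<0$.
\end{proof}

\subsection{Proof of Lemma \ref{l:lind}}
Let $\ell=\log d$ and $f(x)=\ell^{-1}\log\sum_ie^{\ell x_i}$. Then $\max_ix_i\le f(x)\le\max_ix_i+1$. For $k=1,2,3$, the $k$-th derivative of $f$ in a direction $y$ is $\ell^{k-1}$ times the $k$-th cumulant of a variable bounded by $|y|_\infty$. It is therefore $O(\ell^{k-1}|y|_\infty^k)$.

Fix a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put $\Psi(x)=\chi(f(x)-t-1)$. Then
\[
\mathbf 1_{\{\max_ix_i>t+2\}}\le\Psi(x)\le\mathbf 1_{\{\max_ix_i>t\}}.
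\]
The remainder in the second-order Taylor expansion of $\Psi(x+y)$ at $x$ is
\[
O\big(\ell^2\min(|y|_\infty^2,|y|_\infty^3)\big)=O\big(\ell^2|y|_\infty^p\big).
\]
Replace the $Z_v$, one at a time, by independent centered Gaussian vectors $G_v$ with the same covariances. The terms of order at most two cancel in expectation, so
\[
|\E\Psi(Z)-\E\Psi(G)|\lesssim\ell^2\sum_v\big(\E|Z_v|_\infty^p+\E|G_v|_\infty^p\big).
\]
Finally, $\E|G_v|_\infty^p\lesssim\ell^{p/2}\max_i\big(\E|Z_v^i|^2\big)^{p/2}\le\ell^{p/2}\,\E|Z_v|_\infty^p$. Both inequalities of the lemma follow. \qed

\begin{thebibliography}{99}
\bibitem{Ai} E. A\"id\'ekon, Convergence in law of the minimum of a branching random walk, \emph{Ann. Probab.} 41 (2013).
\bibitem{AS} E. A\"id\'ekon, Z. Shi, The Seneta--Heyde scaling for the branching random walk, \emph{Ann. Probab.} 42 (2014).
\bibitem{BK} J. D. Biggins, A. E. Kyprianou, Measure change in multitype branching, \emph{Adv. Appl. Probab.} 36 (2004).
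\bibitem{BM} P. Boutaud, P. Maillard, A revisited proof of the Seneta--Heyde norming for branching random walks under optimal assumptions, arXiv:1902.05330.
\bibitem{CCFG} Y. Cai, B. Chen, X. Fang, F. Guo, Fourier asymptotics of critical Gaussian multiplicative chaos on the circle, arXiv:2610.05985.
\bibitem{CCFLQX} Y. Cai, G. Cheng, X. Fang, M. Li, H. Qu, C. Xiao, Exact Fourier dimensions of dyadic Mandelbrot cascades under minimal integrability, arXiv:2606.08683.
\bibitem{Cha} S. Chatterjee, A simple invariance theorem, arXiv:math/0508213.
\bibitem{CLS} C. Chen, B. Li, V. Suomala, Fourier dimension of Mandelbrot multiplicative cascades, \emph{Comm. Math. Phys.} (2025).
\bibitem{CHQW} X. Chen, Y. Han, Y. Qiu, Z. Wang, Harmonic analysis of Mandelbrot cascades -- in the context of vector-valued martingales, arXiv:2409.13164.
\bibitem{CCK} V. Chernozhukov, D. Chetverikov, K. Kato, Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors, \emph{Ann. Statist.} 41 (2013).
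\bibitem{Del} B. Delyon, Exponential inequalities for sums of weakly dependent variables, \emph{Electron. J. Probab.} 14 (2009).
\bibitem{Fang} X. Fang, Fourier dimensions of Mandelbrot cascades under minimal integrability, arXiv:2606.08703.
\bibitem{GV} C. Garban, V. Vargas, Harmonic analysis of Gaussian multiplicative chaos on the circle, arXiv:2311.04027.
\bibitem{Hal} G. Hal\'asz, On a result of Salem and Zygmund concerning random polynomials, \emph{Studia Sci. Math. Hungar.} 8 (1973).
\bibitem{Hu} Y. Hu, The almost sure limits of the minimal position and the additive martingale in a branching random walk, \emph{J. Theoret. Probab.} 28 (2015); arXiv:1211.5309.
\bibitem{Ka} J.-P. Kahane, Fractals and random measures, \emph{Bull. Sci. Math.} 117 (1993).
\bibitem{KP} J.-P. Kahane, J. Peyri\`ere, Sur certaines martingales de Benoit Mandelbrot, \emph{Adv. Math.} 22 (1976).
\bibitem{LT} M. Ledoux, M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.
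\bibitem{LQT} Z. Lin, Y. Qiu, M. Tan, Harmonic analysis of multiplicative chaos Part II: a unified approach to Fourier dimensions, arXiv:2505.03298.
\bibitem{Ma} B. Mandelbrot, Intermittent turbulence and fractal dimension: kurtosis and the spectral exponent $5/3+B$, in \emph{Turbulence and Navier--Stokes Equations}, Lecture Notes in Math. 565, Springer, 1976.
\bibitem{Na} S. V. Nagaev, On the convergence speed of distribution of maximum sums of independent random variables, \emph{Teor. Veroyatnost. i Primenen.} 15 (1970), 320--325.
\bibitem{OV} M.-A. Orsoni, W. Verreault, Fourier decay of Gaussian multiplicative chaos and boundary geometry, arXiv:2609.11761.
\bibitem{RS} D. Ryou, V. Suomala, Fourier dimension of Mandelbrot cascades on planar curves, arXiv:2603.25615.
\bibitem{SZ} R. Salem, A. Zygmund, Some properties of trigonometric series whose terms have random signs, \emph{Acta Math.} 91 (1954).
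\bibitem{SS} P. Shmerkin, V. Suomala, Spatially independent martingales, intersections, and applications, \emph{Mem. Amer. Math. Soc.} 251 (2018).
\bibitem{Wong} M. D. Wong, Power variations of critical Gaussian multiplicative chaos and their spectral applications, arXiv:2609.35681.
\bibitem{Yu} V. V. Yurinskii, Exponential bounds for large deviations, \emph{Theory Probab. Appl.} 19 (1974).
\end{thebibliography}

\end{document}
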